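\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ld}{\underline{d}}

\begin{document}
\title{Multiple recurrence for non-commuting distal transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple recurrence, non-commuting transformations, distal systems}

\begin{abstract}
We show that any number of ergodic distal transformations with Lie fibres, together with one arbitrary measure-preserving transformation, are multiply recurrent along $n$. Neither commutativity nor a second variable is needed. The result covers all ergodic skew products $(x,y)\mapsto(x+\alpha,y+\phi(x))$ with measurable $\phi$, for which the question was raised by Frantzikinakis and Host. We also settle the rest of their question for these maps: the corresponding averages can diverge even for analytic $\phi$, and along $(n^2,n^3)$ both recurrence and convergence fail.
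\end{abstract}
\maketitle

\section{Introduction}

Let $T_1,\dots,T_\ell$ be invertible measure-preserving transformations of a standard probability space $(X,\mu)$ and let $\mu(A)>0$. If the transformations commute \cite{FK}, or generate a nilpotent group \cite{Le}, then
\begin{equation}\label{eq:rec}
\mu(A\cap T_1^{-n}A\cap\dots\cap T_\ell^{-n}A)>0
\end{equation}
for a set of $n\in\N$ of positive lower density. An example of Furstenberg \cite[p.~40]{Fu81} shows that for two non-commuting Bernoulli shifts there may be no such $n$; see also \cite{BL,FLW}.

Two ways of dispensing with algebraic hypotheses have been explored. One is to add a variable. Building on \cite{CF}, Frantzikinakis and Zorin-Kranich \cite{FZ} obtained recurrence for arbitrary transformations along $m+p_i(n)$ with rationally independent $p_i$. The other is to keep a single variable and restrict the isomorphism type of the individual transformations. Frantzikinakis and Host \cite{FH} proved recurrence and mean convergence for the pair $T^n,S^{p(n)}$ when $T$ has zero entropy, $\deg p\geq2$ and $p(0)=0$. They asked about the iterates $(n,n)$ and $(n^2,n^3)$, and pointed out that both recurrence and convergence were open even if $T$ and $S$ are isomorphic to skew products
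\begin{equation}\label{eq:skew}
(x,y)\mapsto(x+\alpha,y+\phi(x)),\qquad (x,y)\in\T^2.
\end{equation}
Zero entropy is now known to be insufficient for convergence \cite{HSY,Au} and for recurrence \cite{KS}. As far as we know, the distal case, including \eqref{eq:skew}, has remained open.

Our main result shows that here \eqref{eq:rec} does hold. Call an ergodic system \emph{distal with Lie fibres} if it is measurably distal and every step of its Furstenberg tower above the Kronecker factor is an extension by a homogeneous space of a compact Lie group. By Proposition~\ref{prop:tower} this class contains every ergodic system obtained from a compact group rotation by finitely many compact Lie group extensions with measurable cocycles. Examples are the ergodic maps \eqref{eq:skew}, their iterated versions on $\T^d$, ergodic nilsystems, and the Morse and Rudin--Shapiro systems.

\begin{theorem}\label{thm:main}
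Let $S,T_1,\dots,T_\ell$ be invertible measure-preserving transformations of a standard probability space $(X,\mu)$. Suppose that each $T_i$ is ergodic and distal with Lie fibres. Then for every measurable $A\subset X$ and a.e.\ $x\in A$ the set
\[
\{n\in\N: S^nx\in A,\ T_1^nx\in A,\ \dots,\ T_\ell^nx\in A\}
\]
has positive lower density. In particular, if $\mu(A)>0$, then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N
\mu(A\cap S^{-n}A\cap T_1^{-n}A\cap\dots\cap T_\ell^{-n}A)>0.
\]
\end{theorem}

Nothing is assumed about $S$ or about the group that the transformations generate. By Furstenberg's example a second arbitrary transformation cannot be added. The theorem is a measurable counterpart of the product recurrence of distal points \cite[Theorem 9.11]{Fu81}. That result gives returns to open sets, which carry no information about returns to a measurable set $A$.

In contrast with the nilpotent setting, recurrence is not accompanied by convergence. We write $e(t)=\exp(2\pi it)$, $Tf=f\circ T$ and $\E_{n\leq N}=\frac1N\sum_{n=1}^N$.

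\begin{theorem}\label{thm:div}
There are an ergodic map $T$ of the form \eqref{eq:skew} with real-analytic $\phi$, and a measurable conjugate $S$ of $T$, such that for $f(x,y)=e(y)$ the averages $\E_{n\leq N}\int T^n\bar f\cdot S^nf$ diverge.
\end{theorem}

Nor is there a polynomial version of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:poly}
Let $p,q\in\Z[n]$ have degree at least $2$, vanish at $0$, and be strictly increasing on $\N\cup\{0\}$. There are transformations $T,S$ of $\T^2$, each isomorphic to an ergodic map \eqref{eq:skew}, and a set $A$ of positive measure, such that
\[
\mu(A\cap T^{-p(n)}A\cap S^{-q(n)}A)=0\quad\text{for all }n\in\N.
\]
For another such $S$ and some bounded $f,g$, the averages $\E_{n\leq N}\int T^{p(n)}f\cdot S^{q(n)}g$ diverge.
\end{theorem}

Together with \cite[Theorems 1.1 and 1.3]{FH}, quoted above, these results answer the question of Frantzikinakis and Host for ergodic skew products.

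\begin{corollary}
Let $a,b\in\N$, and consider all pairs $T,S$ on a common space that are isomorphic to ergodic maps \eqref{eq:skew}. Double recurrence along $(n^a,n^b)$ holds for all such pairs if and only if $\min(a,b)=1$. Mean convergence holds for all such pairs if and only if $\min(a,b)=1<\max(a,b)$.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is that the diagonal point $(x,\dots,x)$ is not drawn from an invariant measure of the product system. In \cite{FZ} the analogous difficulty is met by an equidistribution theorem valid at every point. Theorem~\ref{thm:div} rules this out here. We climb the Furstenberg towers instead, and at each level we show that the given point is a limit of typical points of ergodic joinings. The Mackey groups of these joinings converge to a group whose coset passes through the given point, and on that coset we apply a density theorem. The use of density points is borrowed from the measure-theoretic proof of removal lemmas \cite{ES}. The Lie hypothesis enters only through Proposition~\ref{prop:density}; we do not know whether it can be removed.

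\section{A density result on compact groups}

All compact groups are metrizable. We write $m_K$ and $m_{K/M}$ for the invariant probability measures on a compact group $K$ and on its quotient by a closed subgroup $M$.

Fix closed normal subgroups $N_1\supset N_2\supset\cdots$ of $K$ with trivial intersection such that each $K/N_J$ is a Lie group. If $K$ is a Lie group, we always take $N_J=\{e\}$. For a Borel set $E\subset K$ let
\[
u_J(g)=\int_{N_J}1_E(gh)\dif m_{N_J}(h).
\]
We call $g$ a \emph{density point} of $E$ if $u_J(g)\to1$ and, for every $J$, the point $gN_J$ is a Lebesgue point of $u_J$ on $K/N_J$. By the martingale theorem and the Lebesgue differentiation theorem, almost every point of $E$ is a density point.

The notion is compatible with left and right translations, so it applies to subsets of $K/M$ by passing to preimages in $K$. If $A\subset Z\times K/M$ is Borel, with fibres $A_z$, then so is the set of pairs $(z,gM)$ such that $gM$ is a density point of $A_z$.

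\begin{lemma}\label{lem:common}
If $E_0,\dots,E_\ell\subset K$ have a common density point, then their intersection has positive measure.
\end{lemma}
\begin{proof}
For large $J$ all $\ell+1$ functions $u_J$ exceed $\ell/(\ell+1)$ at that point. Since it is a Lebesgue point of each, they do so simultaneously on a set of cosets of $N_J$ of positive measure. In each of these cosets the intersection has positive relative measure.
\end{proof}

In the next result the density points are chosen before the group $H$. This is essential, because in the application $H$ will depend on the points.

\begin{proposition}\label{prop:density}
Let $K_0$ be a compact group, let $K_1,\dots,K_\ell$ be compact Lie groups, and let $g_iM_i$ be a density point of a Borel set $E_i\subset K_i/M_i$ for $0\leq i\leq\ell$. If a closed subgroup $H\leq K_0\times\dots\times K_\ell$ acts transitively on each $K_i/M_i$, then
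\begin{equation}\label{eq:dens}
m_H\{h: g_ih_iM_i\in E_i\text{ for }0\leq i\leq\ell\}>0.
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $K_0$ is also a Lie group. A submersion $\pi$ is a projection in local coordinates, so $v$ is a Lebesgue density point of $\pi^{-1}E$ exactly when $\pi(v)$ is one of $E$. We apply this to the maps $K_i\to K_i/M_i$ and to the maps $H\ni h\mapsto g_ih_iM_i$, which are submersions by transitivity. It follows that the identity of $H$ is a Lebesgue density point of each of the $\ell+1$ sets intersected in \eqref{eq:dens}, and we are done.

In general, let $H_0$ be the projection of $H$ to $K_0$ and let
\[
L=\{h_0:(h_0,e,\dots,e)\in H\}.
\]
Then $L$ is normal in $H_0$. The group $H_0/L$ is a Lie group, being a quotient of a closed subgroup of $K_1\times\dots\times K_\ell$. Let $P_L$ and $P_J$ be the orthogonal projections of $L^2(K_0/M_0)$ onto the functions invariant under $L$ and $N_J$. We claim that
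\begin{equation}\label{eq:PL}
P_L=P_LP_J\quad\text{for all large }J.
\end{equation}

The space of $L$-orbits in $K_0/M_0$ is a homogeneous space of $H_0/L$. Hence these orbits are separated by a finite-dimensional $H_0$-invariant space $V$ of continuous $L$-invariant functions. Since $H_0$ is transitive, its isotypic components in $L^2(K_0/M_0)$ are finite-dimensional, and $V$ lies in a finite sum $V'$ of them. The projections $P_J$ commute with $H_0$, so they preserve $V'$, and they tend strongly to the identity. Thus $P_J$ is the identity on $V'$ for large $J$. For such $J$ every $N_J$-orbit lies in an $L$-orbit, which gives \eqref{eq:PL}.

Put $u=1_{g_0^{-1}E_0}$. The measure in \eqref{eq:dens} equals
\[
\int_H u(h_0M_0)\prod_{i=1}^\ell1_{E_i}(g_ih_iM_i)\dif m_H(h).
\]
The image of $m_H$ in $K_0/M_0$ is $m_{K_0/M_0}$, and $m_H$ is invariant under $L$. So the integral depends on $u$ only through $P_Lu$. By \eqref{eq:PL} we may replace $u$ by $P_Ju=u_J(g_0\,\cdot)$, where $u_J$ is the function associated with $E_0$. For large $J$ the point $g_0N_J$ is a density point of $\{u_J>1/2\}\subset K_0/N_J$. It remains to apply the Lie case to the image of $H$ in $K_0/N_J\times K_1\times\dots\times K_\ell$.
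\end{proof}

\section{Distal factors and joinings}

A \emph{system} is an invertible Borel measure-preserving transformation of a standard probability space. We identify factors with invariant $\sigma$-algebras. An ergodic system is an \emph{isometric extension} of its factor $Z$ if it is isomorphic over $Z$ to $Z\times K/M$, with the product measure and a map
\[
(z,gM)\mapsto(Tz,\phi(z)gM),
\]
where $K$ is a compact group and $\phi:Z\to K$ is measurable. It is a \emph{Lie extension} if $K$ can be taken to be a Lie group, possibly finite.

We use the following standard facts; see \cite{Fu77,Zi} and \cite[Chapters 3 and 9]{Gl}.
\begin{enumerate}
\item[(S1)] If $Z$ is a factor of an ergodic system $X$, then $X$ has a largest factor $\K(X|Z)$ that is an isometric extension of $Z$. A bounded $f$ satisfies $\E(f|\K(X|Z))=0$ if and only if $\E_{n\leq N}\|\E(\bar f\cdot T^nf|Z)\|_2^2\to0$.
\item[(S2)] Let $\rho$ be an ergodic invariant measure for $(z,g)\mapsto(Tz,\phi(z)g)$ on $Z\times K$. Then there is a closed subgroup $H\leq K$, the Mackey group, such that for $\rho$-a.e.\ $(z,g)$ the conditional measure of $\rho$ over $z$ is the translate $g\,m_H$.
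\item[(S3)] Every isometric extension is an increasing join of Lie extensions. Every increasing sequence of intermediate factors of a Lie extension stabilizes, since it corresponds to a decreasing sequence of closed subgroups of a compact Lie group.
\end{enumerate}
The following consequence of (S2) is obtained by lifting an ergodic measure on $Z\times K/M$ to an ergodic measure on $Z\times K$; the resulting fibre is $H/(H\cap M)$.
\begin{enumerate}
\item[(S4)] Suppose that an ergodic system is generated by a factor $Z$ and a map $u$ into $K/M$ with $u\circ T=\phi\cdot u$, where $\phi$ is $Z$-measurable and $K$-valued. Then it is an isometric extension of $Z$, and a Lie extension if $K$ is a Lie group.
\end{enumerate}

The \emph{Furstenberg tower} of an ergodic system $X$ is indexed by the countable ordinals. The factor $X_0$ is trivial, $X_{\eta+1}=\K(X|X_\eta)$, and at limit ordinals one takes the join. Thus $X_1$ is the Kronecker factor, a rotation on a compact abelian group. The system is \emph{distal} if $X_\eta=X$ for some $\eta$. It has \emph{Lie fibres} if $X_{\eta+1}$ is a Lie extension of $X_\eta$ for every $\eta\geq1$.

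The next lemma is a form of Furstenberg's results on joinings \cite{Fu77}. We include the short proof.

\begin{lemma}\label{lem:join}
Let $\nu$ be a joining of ergodic systems $X^0,\dots,X^\ell$. If $f\in L^\infty(X^i)$ and $F$ is a bounded Borel function on $X^0_\eta\times\dots\times X^\ell_\eta$, then
\[
\int fF\dif\nu=\int\E(f|X^i_\eta)\,F\dif\nu.
\]
\end{lemma}
\begin{proof}
Almost every ergodic component of $\nu$ is a joining. It therefore suffices to show that, if $X$ is a factor of an ergodic system $W$, then $X_\eta\subset W_\eta$ and $\E(f|W_\eta)=\E(f|X_\eta)$ for all $f\in L^\infty(X)$.

This passes to limit ordinals by the martingale theorem. Suppose that it holds for $\eta$. Then $X_{\eta+1}\subset W_{\eta+1}$ by (S4). For $f\in L^\infty(X)$ the criterion in (S1) is the same over $X_\eta$ and over $W_\eta$. Hence $\E(f|X_{\eta+1})=0$ implies $\E(f|W_{\eta+1})=0$, which proves the assertion for $\eta+1$.
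\end{proof}

\begin{proposition}\label{prop:tower}
Let $Z_0\subset Z_1\subset\dots\subset Z_s=X$ be factors of an ergodic system. Suppose that $Z_0$ is a compact group rotation and that each $Z_{j+1}$ is a Lie extension of $Z_j$. Then $X$ is distal with Lie fibres.
\end{proposition}
\begin{proof}
By (S4) we have $Z_j\subset X_{j+1}$, so $X$ is distal. Fix $\eta\geq1$ and put
\[
V=X_\eta,\qquad V_j=V\vee Z_j,\qquad U_j=\K(V_j|V).
\]
Then $U_0=V$ and $U_s=X_{\eta+1}$. We show by induction that $U_j$ is a Lie extension of $V$.

Suppose that this holds for $j$. Write $U_{j+1}$ as an increasing join of Lie extensions $U^{(n)}$ of $V$. By (S4) we may assume that they contain $U_j$. Also by (S4), $V_{j+1}$ is a Lie extension of $V_j$. So the factors $U^{(n)}\vee V_j$ stabilize, and $U_{j+1}\subset U^{(n)}\vee V_j$ for some $n$.

For $v\in L^\infty(V_j)$, (S1) gives $\E(v|U_{j+1})=\E(v|U_j)$. Hence for $u\in L^\infty(U^{(n)})$ the function $\E(uv|U_{j+1})=u\,\E(v|U_j)$ is $U^{(n)}$-measurable. The closed span of the products $uv$ contains $L^2(U_{j+1})$, so $U_{j+1}=U^{(n)}$.
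\end{proof}

\section{Return times and proof of the recurrence result}

For systems $(X^i,\mu_i,T_i)$, Borel sets $A_i\subset X^i$ and a point $x=(x_0,\dots,x_\ell)$, write
\[
\ld(x;A_0,\dots,A_\ell)=\liminf_{N\to\infty}\E_{n\leq N}\prod_{i=0}^\ell1_{A_i}(T_i^nx_i).
\]
We prove a statement in which the systems live on separate spaces.

\begin{theorem}\label{thm:return}
Let $X^1,\dots,X^\ell$ be ergodic and distal with Lie fibres, and let $A_i\subset X^i$ be Borel sets. There are conull Borel subsets $A_i^*\subset A_i$, $1\leq i\leq\ell$, with the following property. For every system $X^0$ and Borel set $A_0\subset X^0$ there is a conull Borel subset $A_0^*\subset A_0$ such that
\begin{equation}\label{eq:goal}
\ld(x;A_0,\dots,A_\ell)>0\quad\text{for every }x\in A_0^*\times\dots\times A_\ell^*.
\end{equation}
\end{theorem}

Every system can be realized as an invariant Borel subset of a compact metric space on which the transformation is a homeomorphism. Indeed, given a Borel injection $\iota$ into a compact metric space $Q$, we identify $x$ with $(\iota(T^nx))_n\in Q^\Z$. Fix such a realization and a countable family $\mathcal A$ of Borel sets. We call a point \emph{generic for $\mathcal A$} if at this point the ergodic averages of $u$ and of $|1_A-u|$ converge to their integrals, for all continuous $u$ and all $A\in\mathcal A$. In an ergodic system almost every point is generic.

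\begin{lemma}\label{lem:generic}
Let $x_i$ be generic for $\mathcal A_i$, $0\leq i\leq\ell$. Suppose that $\E_{n\leq N_j}\delta_{(T_0^nx_0,\dots,T_\ell^nx_\ell)}\to\nu$ weakly, where $N_j\to\infty$. Then $\nu$ is a joining, and for all $A_i\in\mathcal A_i$
\[
\E_{n\leq N_j}\prod_i1_{A_i}(T_i^nx_i)\to\nu(A_0\times\dots\times A_\ell).
\]
\end{lemma}
\begin{proof}
The measure $\nu$ is invariant and has marginals $\mu_i$. Replacing each $1_{A_i}$ by a continuous $u_i$ with values in $[0,1]$ changes either side, in the limit, by at most $\sum_i\|1_{A_i}-u_i\|_1$. This can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Fix $X^1,\dots,X^\ell$. Until the last step $X^0$ denotes an arbitrary \emph{ergodic} system. We prove the following by induction on the countable ordinal $\eta\geq1$.

\smallskip
\noindent$R(\eta)$: \emph{To each index $0\leq i\leq\ell$ and each Borel set $A_i\subset X^i_\eta$ one can assign a conull Borel subset $A_i^*\subset A_i$ so that \eqref{eq:goal} always holds. For $i\geq1$ the assignment does not depend on $X^0$.}
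\smallskip

Invariant null sets may be deleted from the sets $A_i^*$, so this statement is unaffected by isomorphisms.

\medskip
\noindent\emph{Step 1: the Kronecker factors.}
Let $X^i_1$ be the rotation by $\alpha_i$ on a compact abelian group $K_i$. Let $K$ be the closure of $\Z(\alpha_1,\dots,\alpha_\ell)$, and fix its subgroups $N_J$ independently of $X^0$. For $i\geq1$ let $\sigma_i:K\to K_i$ be the projection.

Let $H\leq K_0\times K$ be the closure of $\Z(\alpha_0,\dots,\alpha_\ell)$ and let $L=\{h:(h,0)\in H\}$. Then
\[
H=\{(h,t):h+L=\sigma_0(t)\}
\]
for a continuous surjective homomorphism $\sigma_0:K\to K_0/L$. Let $\bar A_0$ be the set of cosets of $L$ in which $A_0$ has positive relative measure, and put $\bar x_0=x_0+L$. For $i\geq1$ put $\bar A_i=A_i$ and $\bar x_i=x_i$.

Let $A_i^*$ consist of the points $x_i\in A_i$ that are generic for $\{A_i\}$ and for which $0$ is a density point of
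\[
E_i=\{t\in K:\bar x_i+\sigma_i(t)\in\bar A_i\}.
\]
Almost every point of $\sigma_i^{-1}\bar A_i$ is a density point of that set, and $\bar x_i\in\bar A_i$ for a.e.\ $x_i\in A_i$. So $A_i^*$ is conull in $A_i$.

If $x\in\prod A_i^*$, then Lemma~\ref{lem:generic} gives $\ld(x;A_0,\dots,A_\ell)=m_H(\prod A_i-x)$. This is positive by Fubini's theorem, because $\bigcap E_i$ has positive measure by Lemma~\ref{lem:common}.

\medskip
\noindent\emph{Step 2: from $R(\eta)$ to $R(\eta+1)$.}
Write $Z_i=X^i_\eta$ and $X^i_{\eta+1}=Z_i\times K_i/M_i$, with cocycle $\phi_i$. For $i\geq1$ we take $K_i$ to be a Lie group. Denote the fibres of $A_i\subset Z_i\times K_i/M_i$ by $A_{i,z}$.

Realize $Z_i$ in a compact metric system $\hat Z_i$ so that $\phi_i$ extends continuously to $\hat Z_i$ and the map $z\mapsto1_{A_{i,z}}\in L^1(K_i/M_i)$ is continuous on $Z_i$. To arrange this, include among the coordinates of $\iota(z)$ the value $\phi_i(z)$ and the distances from $1_{A_{i,z}}$ to a dense sequence of indicator functions. Fix a countable base of open sets of $\hat Z_i$.

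Let $A_i^*$ be the set of $(z,gM_i)\in A_i$ such that
\begin{enumerate}
\item[(a)] $z\in(U\cap Z_i)^*$ for every basic open set $U\ni z$, with the star given by $R(\eta)$;
\item[(b)] $(z,gM_i)$ is generic for $\{A_i\}$ in $\hat Z_i\times K_i/M_i$;
\item[(c)] $gM_i$ is a density point of $A_{i,z}$.
\end{enumerate}
This is a conull Borel subset of $A_i$.

Suppose that \eqref{eq:goal} fails at a point $x=(z_i,g_iM_i)_i$. Put $\hat Z=\prod\hat Z_i$, $K=\prod K_i$ and $\xi=(z,g)\in\hat Z\times K$. The cocycles $\phi_i$ define a homeomorphism $T$ of $\hat Z\times K$ that commutes with right translations by $K$. By (b) and Lemma~\ref{lem:generic}, some weak limit $\tilde\nu$ of the measures $\E_{n\leq N}\delta_{T^n\xi}$ projects to a joining of the systems $X^i_{\eta+1}$ for which $\prod A_i$ is null.

We first show that \emph{$\xi$ belongs to the support $\Omega$ of $\tilde\nu$}. By (a) and $R(\eta)$, the orbit of $z$ visits each neighbourhood of $z$ with positive lower density. Thus $z$ lies in the support of the projection of $\tilde\nu$ to $\hat Z$. By compactness, $\xi h\in\Omega$ for some $h\in K$. We now argue as in \cite[Theorem 1.4]{Fu81}. If $O$ is the orbit closure of $\xi$, then $Oh\subset\Omega\subset O$, and hence $\xi h^m\in\Omega$ for all $m\geq1$. The powers of $h$ accumulate at the identity, so $\xi\in\Omega$.

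Almost every ergodic component $\rho$ of $\tilde\nu$ also projects to a joining for which $\prod A_i$ is null. Let $H_\rho$ be its Mackey group. Then $\rho$-a.e.\ point $(w,k)$ has the following properties:
\begin{enumerate}
\item[(i)] $w\in\prod Z_i$;
\item[(ii)] the image of $k\,m_{H_\rho}$ in $\prod K_i/M_i$ has marginals $m_{K_i/M_i}$;
\item[(iii)] this image gives measure zero to $\prod A_{i,w_i}$.
\end{enumerate}
Here (ii) follows from (S2) and Lemma~\ref{lem:join}, and (iii) follows from (S2).

Every neighbourhood of $\xi$ has positive measure for some such $\rho$. We therefore find points $(w^n,k^n)\to(z,g)$ and closed subgroups $H_n\leq K$ satisfying (i)--(iii). Pass to a subsequence along which $m_{H_n}$ converges weakly. The limit is an idempotent probability measure, hence the Haar measure of a closed subgroup $H$ \cite{We}.

Let $\kappa_n$ and $\kappa$ be the images of $k^nm_{H_n}$ and $g\,m_H$ in $\prod K_i/M_i$. Then $\kappa_n\to\kappa$ weakly. In particular $\kappa$ has marginals $m_{K_i/M_i}$, so $H$ is transitive on each $K_i/M_i$. Since the marginals are fixed, the approximation in Lemma~\ref{lem:generic} shows that $\kappa_n\to\kappa$ on every product of Borel sets. By (i), (iii) and the continuity of the fibres,
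\[
\kappa\Big(\prod_iA_{i,z_i}\Big)=\lim_n\kappa_n\Big(\prod_iA_{i,z_i}\Big)
\leq\lim_n\sum_i m_{K_i/M_i}\big(A_{i,z_i}\triangle A_{i,w^n_i}\big)=0.
\]
This contradicts (c) and Proposition~\ref{prop:density}.

\medskip
\noindent\emph{Step 3: limit ordinals.}
Fix a sequence $\eta_j\uparrow\eta$ with $1\leq\eta_j<\eta$. For $A_i\subset X^i_\eta$ put
\[
B_{i,j}=\Big\{\E(1_{A_i}|X^i_{\eta_j})>1-\frac1{\ell+2}\Big\}\subset X^i_{\eta_j}.
\]
Let $A_i^*$ consist of the points of $A_i$ that project into $B_{i,j}^*$ for all large $j$ and are generic for the family formed by $A_i$ and the preimages of the $B_{i,j}$. This set is conull by the martingale theorem.

Let $x\in\prod A_i^*$, and let $\nu$ be any limit measure as in Lemma~\ref{lem:generic}. For large $j$ we have $\nu(\prod_iB_{i,j})>0$ by $R(\eta_j)$. Lemma~\ref{lem:join} and the union bound give
\[
\nu\Big(\prod_iA_i\Big)\geq\Big(1-\frac{\ell+1}{\ell+2}\Big)\,\nu\Big(\prod_iB_{i,j}\Big)>0.
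\]
This proves $R(\eta)$ and completes the induction.

\medskip
\noindent\emph{Step 4: the system $X^0$.}
Choose $\eta\geq1$ with $X^i_\eta=X^i$ for all $i\geq1$, and take $A_1^*,\dots,A_\ell^*$ from $R(\eta)$. If $X^0$ is ergodic, put
\[
B=\{\E(1_{A_0}|X^0_\eta)>0\}\subset X^0_\eta.
\]
Let $A_0^*$ consist of the points of $A_0$ that project into $B^*$ and are generic for $A_0$ and the preimage of $B$. For $x\in\prod A_i^*$, every limit measure $\nu$ gives positive mass to $B\times A_1\times\dots\times A_\ell$. By Lemma~\ref{lem:join} it gives positive mass to $A_0\times\dots\times A_\ell$ as well, and \eqref{eq:goal} follows.

Finally let $X^0$ be arbitrary. Consider the set of $x_0\in A_0$ such that $\ld(x;A_0,\dots,A_\ell)=0$ for some $(x_1,\dots,x_\ell)\in A_1^*\times\dots\times A_\ell^*$. It is analytic, hence universally measurable. Since $A_1^*,\dots,A_\ell^*$ do not depend on $X^0$, the ergodic case shows that it is null for every ergodic component of $\mu_0$. It is therefore $\mu_0$-null.
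\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $A$ is Borel. Apply Theorem~\ref{thm:return} with $X^0=(X,\mu,S)$, $X^i=(X,\mu,T_i)$ and $A_0=\dots=A_\ell=A$. Almost every $x\in A$ lies in all the sets $A_i^*$, and \eqref{eq:goal} at $(x,\dots,x)$ is the first assertion. The second follows from Fatou's lemma.
\end{proof}

\section{Counterexamples for skew products}

For $\phi$ defined on $\T$ we write $\phi_n(x)=\sum_{0\leq j<n}\phi(x+j\alpha)$. If $\alpha$ is irrational, then \eqref{eq:skew} is ergodic unless $m\phi$ is a coboundary modulo $1$ for some $m\neq0$ \cite{Fu61}. If both $m(\phi+c)$ and $m(\phi+c')$ are coboundaries, then $m(c-c')\in\Z\alpha+\Z$. Hence, given $\phi$, the cocycle $\phi+c$ yields an ergodic map for all but countably many constants $c$. Below, $c$ always denotes such a constant.

The first example uses a lacunary cocycle of the kind introduced in \cite{Fu61}. At each scale we move the starting point by a translation that changes the transfer function very little on average, but changes its value at that point by about $1/2$.

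\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $m_1=20$, $q_i=2^{m_i}$ and $m_{i+1}=m_i+iq_i$. The number $\alpha=\sum_i1/q_i$ is irrational, and
\[
q_i\alpha\equiv\theta_i\pmod1,\qquad\theta_i:=\sum_{j>i}q_i/q_j\leq2\cdot2^{-iq_i}.
\]
Put $\epsilon_k=2^{-k-10}$ and $L_k=\epsilon_k^{-2}$. We partition $\N$ into consecutive intervals $I_1,I_2,\dots$, where $I_k$ is a union of blocks of length $L_k$. Call a block $B\subset I_k$ \emph{aligned} at $x$ if either $\{q_ix\}\in[0,\epsilon_k)$ for all $i\in B$, or $\{q_ix\}\in[\frac12,\frac12+\epsilon_k)$ for all $i\in B$.

For different blocks these events depend on disjoint sets of binary digits of $x$, and each block of $I_k$ is aligned with probability $2\epsilon_k^{L_k}$. We take $I_k$ so long that it contains an aligned block with probability at least $1-\epsilon_k$. Let $B_k(x)$ be the first such block, or the empty set if there is none.

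Let $Rx$ be obtained from $x$ by changing its $(m_i+1)$-st binary digit for every $i\in\bigcup_kB_k(x)$. This does not affect which blocks are aligned. Thus $R$ is a product of involutions acting on disjoint finite sets of digits, and it preserves Lebesgue measure.

Define
\[
F_k(w)=\frac1{4L_k}\sum_{i\in I_k}\cos2\pi q_iw,\qquad
\phi(w)=c+\sum_k\big(F_k(w+\alpha)-F_k(w)\big).
\]
The Fourier coefficients of $\phi$ at $\pm q_i$ are $O(2^{-iq_i})$, so $\phi$ is real-analytic. Let $T$ be the map \eqref{eq:skew}, and let $S$ be its conjugate by $(x,y)\mapsto(Rx,y)$. Then
\[
(T^n\bar f\cdot S^nf)(x,y)=e\big(\phi_n(Rx)-\phi_n(x)\big).
\]

Fix $x$ such that all $B_k(x)$ are non-empty; this excludes a set of measure at most $2^{-10}$. Put $\beta=Rx-x$. Modulo $1$ and up to an error of at most $\theta_i/2$, the number $q_i\beta$ equals $1/2$ if $i\in\bigcup_kB_k(x)$ and $0$ otherwise. Hence $G_k(w):=F_k(w+\beta)-F_k(w)$ satisfies
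\begin{equation}\label{eq:G}
\Big|G_k(w)+\frac1{2L_k}\sum_{i\in B_k(x)}\cos2\pi q_iw\Big|\leq\epsilon_k\quad\text{for all }w.
\end{equation}
By alignment, $G_k(x)$ is within $2\epsilon_k$ of $\pm1/2$.

Given $K\in\N$, let $s=1+\max I_K$, $N=q_s$ and $\alpha'=\sum_{j\leq s}1/q_j$. For $n\leq N$ the distances from $q_in(\alpha-\alpha')$ to $\Z$, summed over $i$, are at most $3q_s\theta_s$, which tends to $0$ as $K\to\infty$. Moreover $F_k$ has period $\alpha'$ for $k>K$. So, uniformly in $x$ and $n\leq N$,
\[
\phi_n(Rx)-\phi_n(x)=\sum_{k\leq K}\big(G_k(x+n\alpha')-G_k(x)\big)+o(1).
\]
Since $N\alpha'$ is odd, the points $x+n\alpha'$, $n\leq N$, form a coset of $\frac1N\Z/\Z$. The cosines with indices $i<s$ are orthogonal on this coset. By \eqref{eq:G} and the Cauchy--Schwarz inequality,
\[
\E_{n\leq N}|G_k(x+n\alpha')|\leq\tfrac12L_k^{-1/2}+\epsilon_k\leq2\epsilon_k\qquad(k\leq K).
\]
As $\sum_k4\epsilon_k=2^{-8}$, we obtain
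\[
\Big|\E_{n\leq N}\int T^n\bar f\cdot S^nf-(-1)^K\Big|\leq2\pi\cdot2^{-8}+2^{-9}+o(1).
\]
The averages therefore diverge.
\end{proof}

For nonlinear iterates we first make the sampled cocycle almost Bernoulli. Distances between probability laws below are in total variation.

\begin{lemma}\label{lem:iid}
Let $p$ be as in Theorem~\ref{thm:poly}, let $\alpha$ be irrational, and let $\epsilon>0$. There is a measurable $\psi:\T\to\Z/2\Z$ such that the law of $(\psi_{p(n)})_{n\geq1}$ is within $\epsilon$ of the law of independent uniform bits.
\end{lemma}
\begin{proof}
It suffices to prove this for the increments $\Delta_n=\psi_{p(n)}-\psi_{p(n-1)}$. For $k\geq0$ put $\delta_k=2^{-k-1}$ and $\epsilon_k=2^{-k}\epsilon/10$. The gaps $d_n=p(n)-p(n-1)$ grow at least linearly, and $\delta_0=1/2$. So we can choose $0=n_0<n_1<\cdots$ with
\[
\sum_{n>n_k}(1-2\delta_k)^{d_n}\leq\epsilon_k.
\]

We choose functions $\psi^k:\T\to\Z/2\Z$ successively. Put
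\[
V_k=\big(\psi^k(x+j\alpha)\big)_{0\leq j<p(n_{k+1})},\qquad
W_k=\big(\psi^l(x+j\alpha)\big)_{l<k,\ 0\leq j<p(n_{k+1})}.
\]
We require the law of $(W_k,V_k)$ to be within $\epsilon_k$ of the product of the law of $W_k$ with the law of independent bits that equal $1$ with probability $\delta_k$. To achieve this, take a very high Rokhlin tower that almost fills $\T$, and divide it into columns on whose levels $W_k$ is constant. Subdivide each column according to the Bernoulli weights of all binary words of its height, and label the levels by these words.

By the Borel--Cantelli lemma, $\psi=\sum_k\psi^k$ is a finite sum almost everywhere. Fix $k$ and consider the values of all $\psi^l(x+j\alpha)$ with $0\leq j<p(n_{k+1})$. Their joint law is within $\sum_{l\geq k}\epsilon_l=2\epsilon_k$ of a law under which the values with $l\geq k$ are independent of each other and of $W_k$, and equal $1$ with probability $\delta_l$.

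Under the latter law, condition on all values except those with $l=k$ and $j\geq p(n_k)$. This determines $\Delta_n$ for $n\leq n_k$. The $\Delta_n$ with $n_k<n\leq n_{k+1}$ are then independent, and each is within $(1-2\delta_k)^{d_n}$ of a uniform bit. Returning to the true law, we see that the law of $(\Delta_n)_{n\leq n_{k+1}}$ is within $5\epsilon_k$ of the law of $(\Delta_n)_{n\leq n_k}$ followed by independent uniform bits. Since $\sum_k5\epsilon_k=\epsilon$, the lemma follows.
\end{proof}

We can now flip coordinates, as in Furstenberg's example and its extension in \cite{FLW}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $\psi$ from Lemma~\ref{lem:iid} with $\epsilon=1/10$, and let $T_p$ be the ergodic map \eqref{eq:skew} with $\phi=c+\psi/2$. Let $\pi$ be the uniform Bernoulli measure on $\Omega=\{0,1\}^{\N\cup\{0\}}$. Put $B=\T\times[0,\frac12)$ and
\[
\Psi_p=\big(1_B\circ T_p^{p(n)}\big)_{n\geq0}:\T^2\to\Omega.
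\]
We have $1_B(T_p^n(x,y))=1_{[0,1/2)}(y+nc)+\psi_n(x)$ modulo $2$. Conditioning on $y$ shows that the law of $(\Psi_p,2y)$ is within $\epsilon$ of $\pi\times m_\T$.

Remove from $\T^2$ the preimage of a $(\pi\times m_\T)$-null set that carries the singular part of this law. On the remaining set the conditional measures over $\Psi_p$ have no atoms. By Rokhlin's classification of measurable partitions, this set is isomorphic over $\Omega$ to
\[
\{(\omega,t):0\leq t<u_p(\omega)\},
\]
with the product of $\pi$ and Lebesgue measure, where $\int\min(u_p,1)\dif\pi\geq1-\epsilon$. Construct $T_q$, $\Psi_q$ and $u_q$ in the same way.

For $D\subset\N$ let $\tau:\Omega\to\Omega$ flip the coordinates in $D$. The map $(\omega,t)\mapsto(\tau\omega,t)$ induces a measure-preserving injection $R$, defined on a set $C\subset\T^2$ with $\mu(C)\geq1-2\epsilon$, such that
\begin{equation}\label{eq:flip}
\Psi_q\circ R=\tau\circ\Psi_p\quad\text{on }C.
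\end{equation}
Extend $R$ to an invertible measure-preserving map of $\T^2$, and put $T=T_p$ and $S=R^{-1}T_qR$.

First take $D=\N$ and $A=B\cap C$. Then $\mu(A)\geq3/10$. Also $RA\subset B$, because $\tau$ fixes the zeroth coordinate. At a point of $A\cap T^{-p(n)}A\cap S^{-q(n)}A$, both $\Psi_p$ and $\Psi_q\circ R$ would have $n$-th coordinate $1$. For $n\geq1$ this contradicts \eqref{eq:flip}.

Next take $D$ of lower density $0$ and upper density $1$, and let $f=2\cdot1_B-1$ and $g=f\circ R$. On $C$ the product $T^{p(n)}f\cdot S^{q(n)}g$ equals $-1$ for $n\in D$ and $1$ otherwise. Its integral is therefore at most $-3/5$ for $n\in D$ and at least $3/5$ for $n\notin D$, so the averages diverge.
\end{proof}

\end{document}
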